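\documentclass[11pt,letterpaper]{article}

\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=1in]{geometry}

\newtheorem{defin}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\OPT}{\mathrm{OPT}}
\newenvironment{pf}{\par\noindent\textsc{Proof. }}{\hfill$\Box$\par\medskip}

\begin{document}

\title{\textsc{Imitation, Mistakes, and the Price of Stochastic Anarchy}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study load balancing by $n$ selfish jobs on $m$ unrelated machines when jobs imitate their most successful past choices and occasionally make mistakes. Chung, Ligett, Pruhs, and Roth (2008) conjectured that every stochastically stable schedule is within a factor $O(m)$ of the optimal makespan. We disprove the conjecture and determine the true order of growth. The price of stochastic anarchy is $\Theta(n^2)$ on two machines and $\min\{n,m\}^{\Theta(n)}$ on three or more. This improves both the known lower bound of $m$ and the known upper bound, which is exponential in $nm$. The conjecture fails even for the best stochastically stable schedule, whose worst-case ratio is $\Theta(n)$ for every $m\ge 3$.
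\newline\newline
\textbf{Keywords:} Stochastic stability, imitation, price of anarchy, load balancing, unrelated machines.
\newline\newline
\textbf{JEL-Classifications:} C72, C73, D83.
\end{abstract}

\newpage

\section{Introduction}

The worst Nash equilibrium of a game can be a poor guide to what selfish behavior costs. Consider two jobs and two machines. Each job takes time $\delta$ on one machine and time $1$ on the other, and the two jobs are fast on different machines. If each job sits on its slow machine, neither gains by moving alone. So the price of anarchy is unbounded as $\delta$ goes to zero. Yet if both jobs happen to try the other machine at the same time, both see a much lower cost and have no reason to return.

Chung, Ligett, Pruhs, and Roth (2008) proposed to disregard such brittle equilibria. They let players imitate past successes and make mistakes with small probability. The \emph{price of stochastic anarchy} compares the optimum with the worst outcome that keeps positive long-run probability as mistakes become rare. For load balancing on unrelated machines they showed that it is finite for any numbers $n$ of jobs and $m$ of machines. Their lower bound is $m$. Their upper bound is a Fibonacci-type expression that is exponential in $nm$. They conjectured that the truth is $O(m)$. Since $m$ is the price of anarchy for strong equilibria, this would mean that uncoordinated mistakes do about as well as coordinated deviations.

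Do they? We show that they do not, and we determine by how much. The table gives the worst-case ratio of the makespan to the optimal makespan.
\begin{center}
\begin{tabular}{llll}
\toprule
Stochastically stable profile & Machines & Ratio & \\
\midrule
Worst & $m\ge 3$ & $\min\{n,m\}^{\Theta(n)}$ & Proposition~\ref{prop:main}\\
Worst & $m=2$ & $\Theta(n^2)$ & Proposition~\ref{prop:two}\\
Best & $m\ge 3$ & $\Theta(n)$ & Proposition~\ref{prop:best}\\
\bottomrule
\end{tabular}
\end{center}

The reason is that simultaneous mistakes can mislead as easily as they can inform. Suppose that one job tries a machine in the very period in which a heavy job has left that machine by mistake. The machine looks attractive, so the first job stays even after the heavy job returns. The resulting congestion pushes other jobs to machines on which they are slow, and play may settle in a worse equilibrium. Two mistakes suffice for this, and no strict equilibrium can be left with fewer. In Section~\ref{sec:model} we recall the model and show that stochastic stability is passed on along such episodes. In Section~\ref{sec:descent} we show that the same episodes can also undo any sufficiently bad equilibrium. This provides a starting point for both our lower and our upper bounds.

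Section~\ref{sec:many} treats three or more machines. We first give an example in which three machines double their excess load with every three additional jobs. With more machines, each job can be reused about $\log m$ times. The matching upper bound rests on a fact about equilibria that does not involve the dynamics: in any one game, the makespans of all pure equilibria fall into $O(n\log m)$ dyadic intervals. In Section~\ref{sec:two} we show that on two machines the weights in use can only grow additively, which leads to a quadratic bound.

One might still hope that inefficient stochastically stable profiles always coexist with efficient ones. In Section~\ref{sec:best} we construct games in which all of them are inefficient by a factor of order $n$, and this order is the largest possible. Section~\ref{sec:discussion} discusses other imitation rules and the related literature.

\section{Imitation in Load Balancing Games Revisited\label{sec:model}}

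\subsection{The Model}

There are $n$ jobs and $m\ge2$ machines. Job $i$ has weight $w_{ij}>0$ on machine $j$. A \emph{profile} $s$ assigns a machine $s_i$ to each job $i$. The \emph{load} of machine $j$ is $L_j(s)=\sum_{i:s_i=j}w_{ij}$, and the \emph{cost} of job $i$ is $c_i(s)=L_{s_i}(s)$. The \emph{makespan} is $M(s)=\max_j L_j(s)$, and $\OPT=\min_s M(s)$. An \emph{equilibrium} is always a pure Nash equilibrium. Logarithms are to base two, and $\mu=\min\{n,m\}$.

We consider the imitation dynamics of Josephson and Matros (2004), in the form used by Chung et al.\ (2008). Fix a memory length $z$ and a sample size $\sigma$ with $3\le\sigma\le z/2$. They may depend on the game, and none of our bounds depends on them. A \emph{history} consists of the last $z$ profiles played. In each period, every job independently samples $\sigma$ of these $z$ periods uniformly at random. With probability $1-\varepsilon$ it chooses the machine that it used in the sampled period in which its cost was lowest, breaking ties at random. With probability $\varepsilon$ it makes a \emph{mistake} and chooses a machine uniformly at random. For $\varepsilon\in(0,1)$ this is an irreducible Markov chain on histories. Let $\pi^\varepsilon$ be its stationary distribution.

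A \emph{convention} is a history in which a single profile is played $z$ times. We identify it with that profile. A convention cannot be left without a mistake. Conversely, from any history some convention can be reached within $z$ periods without mistakes. For $\sigma$ periods let each job reuse the $\sigma$ periods that were most recent at the start and repeat one choice. Afterwards let each job sample the latest $\sigma$ periods. Hence $\pi^\varepsilon$ concentrates on conventions as $\varepsilon\to0$.

\begin{defin}
A profile $s$ is \emph{stochastically stable} if $\lim_{\varepsilon\to0}\pi^\varepsilon(s)>0$. The \emph{price of stochastic anarchy} $P(n,m)$ is the supremum, over games with at most $n$ jobs and at most $m$ machines, of the largest ratio $M(s)/\OPT$ of a stochastically stable profile. Replacing the largest ratio by the smallest defines $p(n,m)$.
\end{defin}

\subsection{What One or Two Mistakes Can Do}

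For profiles $s\ne s'$, the \emph{resistance} $r(s,s')\ge1$ is the least number of mistakes on a path from convention $s$ to convention $s'$ that visits no convention in between.

\begin{defin}
A move of job $i$ to a machine $j\neq s_i$ is \emph{improving} at $s$ if $L_j(s)+w_{ij}\le c_i(s)$. It is \emph{assisted} by job $k$ if $s_k=j$ and
$$L_j(s)-w_{kj}+w_{ij}\le c_i(s).$$
In both cases only job $i$ changes its machine. An \emph{episode} is one assisted move followed by any number of improving moves.
\end{defin}

Define the \emph{height} of a profile as the pair consisting of its makespan and the number of machines with that load, ordered lexicographically. An improving move never raises the height. A strictly improving move lowers the decreasingly sorted vector of loads lexicographically, so improving moves lead from any profile to an equilibrium (Even-Dar, Kesselman, and Mansour, 2007). A profile in which all loads are equal is a strict equilibrium, because weights are positive.

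\begin{lem}\label{lem:resist}
Let $s\ne s'$.
\begin{itemize}
\item[(i)] $r(s,s')=1$ if and only if $s'$ results from an improving move at $s$.
\item[(ii)] If $s'$ results from an assisted move at $s$, then $r(s,s')\le2$.
\item[(iii)] If $r(s,s')=2$, then there are jobs $i\ne k$ and machines $j\ne s_i$, $l\ne s_k$ with the following properties. Let $s^i$, $s^k$, $s^{ik}$ result from $s$ by moving $i$ to $j$, moving $k$ to $l$, or both. Then $s'\in\{s^i,s^k,s^{ik}\}$,
\begin{equation}\label{eq:first}
\min\{c_i(s^i),c_i(s^{ik})\}\le c_i(s),
\end{equation}
and, if $s'_k=l$,
\begin{equation}\label{eq:second}
\min\{c_k(s^k),c_k(s^{ik})\}\le\max\{c_k(s),c_k(s^i)\}.
\end{equation}
In particular, $M(s')\le4M(s)$.
\end{itemize}
\end{lem}

\begin{pf}
Suppose that $s'$ results from an improving or assisted move of $i$ to $j$. Let $i$ choose $j$ by mistake. If the move is assisted by $k$, let $k$ leave $j$ by mistake in the same period. The cost of $i$ in this period is at most $c_i(s)$. During the next $\sigma$ periods the history still contains at least $z-\sigma\ge\sigma$ copies of $s$. Let $i$ sample the period of the mistake and $\sigma-1$ copies of $s$, and let all other jobs sample only copies of $s$. With positive probability $s'$ is played $\sigma$ times in a row. If all jobs then sample the latest $\sigma$ periods, convention $s'$ is reached. This proves (ii) and one direction of (i).

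Now take any path from $s$ to $s'$ with at most two mistakes. A job can choose a machine without a mistake only if it has used that machine before. Suppose first that only one job $i$ ever leaves its machine. Then its cost depends only on its own choice. Call a machine bad if this cost exceeds $c_i(s)$. When $i$ first chooses a bad machine without a mistake, at most two periods of its sample show a bad machine. Since $\sigma\ge3$, the sample contains a better period, a contradiction. Machine $s'_i$ is chosen $z>2$ times, so it is not bad, and the move is improving. This completes (i).

If $r(s,s')=2$, a cheapest path therefore has two jobs $i$ and $k$ that make one mistake each, choosing $j$ and $l$. At least one of them later repeats its new choice. Name them so that $i$ does so no later than $k$. Until then at most two periods differ from $s$, so the sample of $i$ contains a copy of $s$. This gives (\ref{eq:first}). When $k$ first repeats $l$, its sample contains its one earlier choice of $l$ and a period in which it chose $s_k$. This gives (\ref{eq:second}). Finally, (\ref{eq:first}) gives $w_{ij}\le M(s)$, and then (\ref{eq:second}) gives $w_{kl}\le2M(s)$ if $k$ moves. So $M(s')\le4M(s)$.
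\end{pf}

\subsection{How Stochastic Stability Is Passed On}

Observe the chain only when it is at a convention. The resulting transition probabilities satisfy $Q^\varepsilon(s,s')=\Theta(\varepsilon^{r(s,s')})$ for $s\ne s'$. The lower bound comes from a cheapest path. For the upper bound, the expected time to the next convention is bounded uniformly over histories and $\varepsilon\le1/2$, so $k$ or more mistakes occur in that time with probability $O(\varepsilon^k)$. The restriction of $\pi^\varepsilon$ to conventions is invariant under $Q^\varepsilon$.

By the Markov chain tree formula, the stationary probability of a state is proportional to the sum, over spanning trees directed toward that state, of the product of the transition probabilities on the tree (Freidlin and Wentzell, 1984, Young, 1993). So there are integers $V(s)\ge0$ with $\pi^\varepsilon(s)=\Theta(\varepsilon^{V(s)})$, and $s$ is stochastically stable exactly if $V(s)=0$.

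Call an ordered pair $(s,s')$ of distinct profiles an \emph{arc} of \emph{level} $V(s)+r(s,s')$. The arc is \emph{active} if its level is at most two. Thus an active arc either is an improving move, or has resistance two and starts at a stochastically stable profile.

\begin{lem}\label{lem:pass}
\begin{itemize}
\item[(i)] An active arc enters a set of profiles if and only if an active arc leaves it. Every active arc lies on a cycle of active arcs.
\item[(ii)] If improving moves lead from a stochastically stable $s$ to $s'$, then $s'$ is stochastically stable and improving moves lead from $s'$ back to $s$. In particular, some stochastically stable equilibrium has the same height as $s$.
\item[(iii)] An episode that starts at a stochastically stable profile consists of active arcs. It can be extended by improving moves so that it ends at a stochastically stable equilibrium. If it ends at a strict equilibrium, that equilibrium is stochastically stable.
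\end{itemize}
\end{lem}

\begin{pf}
The stationary flow into a set equals the flow out of it. So the least level of an entering arc equals the least level of a leaving arc. Apply this to the set of profiles reachable from $s'$ by arcs of level at most $k$. It follows that every arc $(s,s')$ of level at most $k$ lies on a cycle of such arcs. The case $k=2$ gives (i). Arcs of level one are exactly the improving moves at stochastically stable profiles, so the case $k=1$ gives (ii).

For (iii), the endpoint of an active arc has $V\le1$ by (i). So every improving move from it is active. The assisted move is active by Lemma~\ref{lem:resist}, and hence the whole episode is. Let it lead from $s$ to $s'$, and let $Y$ be the set of profiles reachable from $s'$ by improving moves. If $s\notin Y$, an active arc enters $Y$, so one leaves $Y$. That arc is not an improving move, so it starts at a stochastically stable profile. In either case $Y$ contains a stochastically stable profile, and by (ii) a stochastically stable equilibrium. If $s'$ is a strict equilibrium, then $Y=\{s'\}$.
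\end{pf}

\section{Undoing Bad Equilibria\label{sec:descent}}

\begin{lem}\label{lem:descent}
Let $s$ be an equilibrium with makespan $M$, and let $h>0$. Suppose that every machine $j$ with $L_j(s)\ge M-2h$ carries a job $i(j)$ whose weight exceeds $3h$ on $j$ and is at most $h$ on some other machine $f(j)$. Then some episode leads from $s$ to a profile of lower height.
\end{lem}

\begin{pf}
Let $j_1$ have load $M$, and put $j_{a+1}=f(j_a)$. Stop at the first $b$ for which $j_{b+1}\in\{j_1,\dots,j_b\}$ or $L_{j_{b+1}}(s)<M-h$. The machines $j_1,\dots,j_b$ are distinct and have load at least $M-h$. Since $s$ is an equilibrium, $L_{j_{b+1}}(s)\ge L_{j_b}(s)-h\ge M-2h$. So $i(j_{b+1})$ is defined, and it assists the move of $i(j_b)$ to $j_{b+1}$.

Next, for $a=b-1,\dots,1$, move $i(j_a)$ to $j_{a+1}$. No job has left $j_a$ yet, so its load is at least $M-h$. Machine $j_{a+1}$ has lost more than $3h$ and gains at most $2h$ in the whole episode, so its new load is below $M-h$. Thus each move is improving. In the end $j_1,\dots,j_{b+1}$ all have load below $M$, and no other load has changed.
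\end{pf}

\begin{prop}\label{prop:low}
Every stochastically stable profile can be reached by active arcs from a stochastically stable profile with makespan at most $(3n+2)\OPT$.
\end{prop}

\begin{pf}
Let $s^*$ be stochastically stable. Among the stochastically stable profiles reachable from $s^*$ by active arcs, choose $s$ of least height. By Lemma~\ref{lem:pass} we can take $s$ to be an equilibrium, and active arcs lead from $s$ back to $s^*$. Suppose that $M(s)>(3n+2)\OPT$, and put $h=\OPT$. Every machine with load at least $M(s)-2h$ then carries a job of weight above $3h$. In an optimal profile this job has weight at most $h$. Lemmas~\ref{lem:descent} and~\ref{lem:pass}(iii) now contradict the choice of $s$.
\end{pf}

All our examples have the following form. Each job has a \emph{home} machine, and is \emph{away} when it is elsewhere. In the \emph{home profile} all machines have the same load $\beta$, so $\OPT\le\beta$. We list the home weights and some other weights. All remaining weights are \emph{prohibitive}, that is, larger than $3n+2$ times the sum of the listed weights. An \emph{anchor} is a job whose only listed weight is its home weight. The \emph{excess} of a machine is its load minus $\beta$.

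\begin{lem}\label{lem:home}
In a game of this form, let $s$ be an equilibrium that has least height among the stochastically stable profiles. Then $s$ uses no prohibitive weight. Suppose further that, for some $h>0$, the jobs that are away in $s$ have total home weight at most $h$ and each has weight above $3h$ on its current machine. Then $s$ is the home profile.
\end{lem}

\begin{pf}
The first statement follows from Proposition~\ref{prop:low}. A machine that carries an away job has load above $\beta+2h$, and every other machine has load at most $\beta$. If some job is away, every machine with load at least $M(s)-2h$ therefore carries an away job. Lemmas~\ref{lem:descent} and~\ref{lem:pass}(iii) then give a stochastically stable profile of lower height, a contradiction.
\end{pf}

Such an $s$ exists by Lemma~\ref{lem:pass}(ii). So the home profile is stochastically stable whenever the jobs other than anchors have total home weight at most $h$ and all listed weights away from home exceed $3h$.

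\section{Three or More Machines\label{sec:many}}

\subsection{A Counterexample with Three Machines}

\noindent\textbf{Example 1 } There are machines $0,1,2$, each with an anchor of weight $2$. For $t=0,\dots,T-1$ there are three further jobs with the following weights. Their homes are the machines on which they have weight $\delta$, where $\delta=1/(4n)$ and $n=3T+3$.
$$\begin{array}{c|ccc}
 & 0 & 1 & 2\\ \hline
A_t & \delta & 2^t+\delta & 2^t+\delta\\
B_t & \text{prohibitive} & \delta & 2^t+\delta\\
C_t & 2^t+\delta & 2^t+2\delta & \delta
\end{array}$$
We have $\beta<3$, and the home profile is stochastically stable by Lemma~\ref{lem:home} with $h=1/4$. Let $s[t]$ be the profile with $A_t$ on $1$, $B_t$ on $2$, $C_t$ on $0$, and all other jobs at home. Every machine has excess $2^t$, so $s[t]$ is a strict equilibrium.

An episode leads from the home profile to $s[0]$: job $A_0$ moves to $1$, assisted by the anchor there, then $B_0$ moves to $2$, and then $C_0$ moves to $0$. The next table shows an episode from $s[t]$ to $s[t+1]$. It lists the excesses after each move, with $X=2^t$.
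$$\begin{array}{l|ccc}
\text{move} & 0 & 1 & 2\\ \hline
\text{start} & X & X & X\\
A_t\to2,\text{ assisted by }B_t & X & -\delta & 2X+\delta\\
C_{t+1}\to1 & X & 2X+\delta & 2X\\
A_t\to0 & X+\delta & 2X+\delta & X-\delta\\
C_t\to2 & 0 & 2X+\delta & X\\
C_{t+1}\to0 & 2X+\delta & -\delta & X\\
B_t\to1 & 2X+\delta & 0 & -\delta\\
A_{t+1}\to1 & 2X & 2X+\delta & -\delta\\
B_{t+1}\to2 & 2X & 2X & 2X
\end{array}$$
By Lemma~\ref{lem:pass}(iii), every $s[t]$ is stochastically stable. The last one has ratio above $2^{T-1}/3$. Taking $T=\lfloor n/3\rfloor-1$ when $n\ge6$, we obtain
\begin{equation}\label{eq:three}
P(n,3)\ge2^{n/3-5},
\end{equation}
which is trivial for smaller $n$.\hfill$\Box$\medskip

So the price of stochastic anarchy is not bounded by any function of $m$.

\subsection{Reusing Jobs}

To double more often, we must use each job many times. There is an obstacle. A job that once visited a machine has a relatively small weight there at all later scales. In a later equilibrium that machine must be heavily loaded whenever the job's own machine is. We therefore begin with small groups of machines and merge them gradually.

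\begin{prop}\label{prop:reuse}
Let $m=2^k$ with $k\ge2$, let $q\ge1$, and put $T=qm(k-1)/4$. Then
$$P\big((2q+2)m,\,m\big)\ge2^{T-1}/3.$$
\end{prop}

\begin{pf}
The machines are the elements of $\mathbb Z_m$. Each is home to an anchor of weight $2$, to \emph{runners} numbered $1,\dots,q$, and to \emph{messengers} numbered $1,\dots,q+1$. Runners and messengers have home weight $\delta=1/(4n)$, where $n=(2q+2)m$. So $\beta<3$. All listed weights away from home will exceed $1$. Hence the home profile is stochastically stable by Lemma~\ref{lem:home}. Moreover, going home to a machine that carries no away job is always improving.

A \emph{block} is a coset of a subgroup of $\mathbb Z_m$ of order at least four. Under inclusion the blocks form a binary tree. A \emph{stage} is a triple $(G,e,d)$, where $G$ is a block of some size $b$, $e\in\{1,\dots,q\}$, and $d=(m/b)u$ with $0<u<b$ and $u\equiv1\pmod4$. Thus $d$ has order $b$. For each of the $k-1$ block sizes there are $(m/b)\,q\,(b/4)$ stages, so there are $T$ stages in total.

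Traverse the tree in post-order, that is, first one subtree, then the other, then the root. List all stages of a block when it is visited. Number the stages $0,\dots,T-1$ in this order, and let $G_t$ be the block of stage $t$. The order has two properties.
\begin{itemize}
\item[(P1)] For each block $G$, the stages whose block is contained in $G$ are consecutive, and those whose block equals $G$ come last.
\item[(P2)] If $G_t\not\subseteq G_{t+1}$, then $t$ is the last stage of $G_t$, and $G_{t+1}$ is contained in the sibling of $G_t$.
\end{itemize}

Fix a base point in each block. For stage $t=(G,e,d)$ with $|G|=b$, let $g_0$ be the base point of $G$ and put $g_a=g_0+ad$, with indices modulo $b$. Let $R_a$ be runner $e$ of machine $g_a$, and put $X=2^t$. The stage lists the following weights, where (b) and (c) are omitted for the last stage.
\begin{itemize}
\item[(a)] Each $R_a$ has weight $X+\delta$ on $g_{a+1}$.
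\item[(b)] $R_0$ has weight $X+\delta$ on $g_3$.
\item[(c)] One messenger of $g_3$ has weight $2X+\delta$ on a machine $x_t\in G_{t+1}$. If $G_t\subseteq G_{t+1}$, this is messenger $e$, and $x_t=g_1$. Otherwise it is messenger $q+1$, and $x_t$ is any machine of $G_{t+1}$.
\end{itemize}

\noindent\textbf{Claim 1:} No weight is listed twice.

For a runner, the machine minus the home is $d$ in (a) and $3d$ in (b). This difference has order $b$, so together with the home it determines $G$. It equals $(m/b)u'$ with $u'\equiv1\pmod4$ in (a) and $u'\equiv3\pmod4$ in (b). So it determines the case, and then $d$, because $3$ is invertible modulo $m$. For a messenger $e\le q$, the home minus the machine is $2d$, which has order $b/2$. This determines $b$, then $G$ and $g_0$, and then $d=g_1-g_0$. For messenger $q+1$, property (P2) shows that $G_t$ is the largest block that contains the home but not the machine, and that $t$ is its last stage.\medskip

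Let $s[t]$ be the profile in which each $R_a$ of stage $t$ is on $g_{a+1}$ and all other jobs are at home. The excess is $2^t$ on $G_t$ and zero elsewhere.\medskip

\noindent\textbf{Claim 2:} Each $s[t]$ is a strict equilibrium.

The only moves that could be improving take a job with home in $G_t$ to a machine $j\notin G_t$ on which its weight is at most $2^t$. Such a weight would be listed at a stage $t'<t$. The block $G_{t'}$ contains the home of the job, so it meets $G_t$. By (P1), both $G_{t'}$ and $G_{t'+1}$ are contained in $G_t$. But stage $t'$ lists weights only on these two blocks, a contradiction.\medskip

\noindent\textbf{Claim 3:} Episodes lead from the home profile to $s[0]$, and from $s[t]$ to $s[t+1]$ for $t<T-1$.

For the first episode, $R_0$ moves to $g_1$, assisted by the anchor there, and $R_1,\dots,R_{b-1}$ follow in turn. For the second, let $d'$ be the shift of stage $t+1$.
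\begin{enumerate}
\item $R_0$ moves from $g_1$ to $g_3$, assisted by $R_2$. The excess of $g_3$ becomes $2X+\delta$.
\item $R_1$ goes home to $g_1$, whose excess becomes zero.
\item The messenger of stage $t$ moves from $g_3$ to $x_t$. The excess of $x_t$ rises from zero to $2X+\delta$, and that of $g_3$ falls to $2X$.
\item $R_0$ goes home from $g_3$ to $g_0$, whose excess becomes $X+\delta<2X$.
\item $R_2,\dots,R_{b-1}$ go home in this order. Each joins a machine that carries no away job. Now only the messenger is away.
\item The runner of stage $t+1$ with home $x_t$ moves to $x_t+d'$, whose excess rises from zero to $2X+\delta$. Here we use that $x_t+d'\ne g_3$. If $G_t\subseteq G_{t+1}$, this holds because $g_3-x_t=2d$ has smaller order than $d'$. Otherwise it holds because $g_3\notin G_{t+1}$.
\item The messenger goes home to $g_3$, which carries no away job.
\item The runners of stage $t+1$ with homes $x_t+d',x_t+2d',\dots,x_t-d'$ move forward by $d'$ in turn. Each leaves a machine with excess $2X+\delta$ and creates an excess of at most $2X+\delta$.
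\end{enumerate}
All moves after the first are improving, and the result is $s[t+1]$. This proves the claim.\medskip

By Lemma~\ref{lem:pass}(iii), $s[T-1]$ is stochastically stable. Its makespan exceeds $2^{T-1}$, while $\OPT<3$.
\end{pf}

\subsection{Equilibria Have Few Scales}

Call $\lfloor\log x\rfloor$ the \emph{scale} of a number $x>0$.

\begin{lem}\label{lem:sums}
The nonempty subset sums of $v$ positive numbers have at most $2v$ distinct scales.
\end{lem}

\begin{pf}
Let the numbers be $a_1\le\dots\le a_v$, and put $S_u=a_1+\dots+a_u$ and $S_0=0$. A subset sum with largest index $u$ lies in $[a_u,S_u]$. If $a_u>S_{u-1}$, then $S_u<2a_u$, so this interval meets at most two scales. Otherwise it is contained in $[a_{u-1},2S_{u-1}]$, so it meets at most one scale that the preceding interval does not.
\end{pf}

\begin{prop}\label{prop:scales}
In any game with $n$ jobs and $m$ machines, the makespans of equilibria have at most $19n(1+\log\mu)$ distinct scales.
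\end{prop}

\begin{pf}
For each scale $t$ that occurs, fix an equilibrium whose makespan $M$ has scale $t$. For $l\ge0$ let
$$U_l=\{j:L_j\ge(1+2^{-l})M/2\}.$$
These sets are nonempty and increasing. They have at most $\mu$ elements, since each of their machines carries a job. Take the least $l$ with $|U_{l+1}|<2|U_l|$, and call $k=\lfloor\log|U_l|\rfloor$ the \emph{type} of $t$. Then $l\le k\le\log\mu$ and $|U_{l+1}|<2^{k+2}$. If job $i$ is on a machine of $U_l$ and $w_{ij}\le M/2^{k+2}$, the equilibrium condition gives
$$L_j\ge c_i-w_{ij}\ge(1+2^{-l})M/2-M/2^{l+2},$$
so $j\in U_{l+1}$. Hence
\begin{equation}\label{eq:cheap}
\big|\{j:w_{ij}\le M/2^{k+2}\}\big|<2^{k+2}\quad\text{for every job $i$ on a machine of $U_l$.}
\end{equation}

Fix $k$. It suffices to show that at most $19n$ scales have type $k$. Let the \emph{shortlist} of job $i$ consist of its $\min\{m,2^{k+2}\}$ machines of smallest weight, with ties broken in a fixed way. Let $\theta_i$ be its largest weight on the shortlist. Let $n_j$ be the number of shortlists containing machine $j$, so that $\sum_jn_j\le2^{k+2}n$. For each scale $t$ of type $k$ and each machine $j$ in the corresponding set $U_l$, we record one pair.

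Suppose that $j$ carries a job $i$ whose shortlist does not contain $j$. Then we record $(i,t)$ for one such job. Its shortlist has $2^{k+2}$ machines, so (\ref{eq:cheap}) gives $M<2^{k+2}\theta_i$. Also $\theta_i\le w_{ij}\le M$. Thus each job is recorded with at most $k+3$ scales.

Otherwise we record $(j,t)$. Now $L_j$ is a subset sum of $n_j$ fixed numbers, and $L_j\le M<2L_j$. By Lemma~\ref{lem:sums}, machine $j$ is recorded with at most $4n_j$ scales.

Altogether at most $(k+3)n+2^{k+4}n\le19\cdot2^kn$ pairs are recorded. Every scale of type $k$ accounts for at least $2^k$ distinct pairs, which completes the proof.
\end{pf}

We can now determine the price of stochastic anarchy up to a constant factor in the exponent.

\begin{prop}\label{prop:main}
For all $n,m\ge3$, with $\mu=\min\{n,m\}$,
$$\tfrac1{32}\,\mu^{n/120}\le P(n,m)\le(2\mu)^{40n}.$$
\end{prop}

\begin{pf}
For the upper bound, let $s^*$ be stochastically stable and take a path to $s^*$ as in Proposition~\ref{prop:low}. Between two consecutive stochastically stable profiles on this path, only the first arc can have resistance two. By Lemma~\ref{lem:resist} the makespan grows by a factor of at most four, so its scale grows by at most two. By Lemma~\ref{lem:pass}(ii), the makespan of each of these profiles is the makespan of an equilibrium. So at most $N=19n\log(2\mu)$ scales occur among them, and the last exceeds the first by at most $2(N-1)$. Therefore
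$$M(s^*)/\OPT\le2^{2N-1}(3n+2)\le(2\mu)^{40n}.$$

For $\mu<16$, the lower bound follows from (\ref{eq:three}). For $\mu\ge16$, let $m'=2^k$ be the largest power of two not exceeding $\mu/4$, and put $q=\lfloor n/(2m')\rfloor-1$. Then $q\ge1$, $(2q+2)m'\le n$, and $qm'\ge n/6$. Moreover, $k-1\ge\max\{1,\log\mu-4\}\ge(\log\mu)/5$. So Proposition~\ref{prop:reuse} applies with $T\ge(n\log\mu)/120$.
\end{pf}

The logarithm in the exponent has the same source in both bounds. The set of heavily loaded machines can have about $\log\mu$ different orders of size, and each of them supports order $n$ doublings.

\section{Two Machines\label{sec:two}}

The doubling in Example 1 starts when a job moves between two machines on both of which it is heavy. With two machines there is no such job, since one of the two weights of each job is at most $\OPT$. Weights in use can still grow, but only additively.

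\begin{prop}\label{prop:two}
$P(n,2)=\Theta(n^2)$.
\end{prop}

\begin{pf}
\emph{Upper bound.} Normalize $\OPT=1$. Let $W(s)$ be the largest weight used in $s$, let $\Delta(s)=|L_1(s)-L_2(s)|$, and put $\Phi=\max\{W,\Delta\}$. A move with old weight $u$ and new weight $v$ shifts $L_1-L_2$ by $u+v$. If the move is improving, then $v\le\Delta$, and the new gap is $|\Delta-u-v|\le\max\{\Delta,u\}$. So improving moves do not raise $\Phi$.

Every stochastically stable $s$ has $\Delta(s)\le1$. Otherwise the fuller machine has load above $1$ and so carries a job of weight at most $1$ on the other machine. Moving that job is improving and lowers the makespan, contrary to Lemma~\ref{lem:pass}(ii).\medskip

\noindent\textbf{Claim:} If $s$ is stochastically stable and $r(s,s')\le2$, then $\Phi(s')\le W(s)+5$.

This is clear if $r(s,s')=1$. Otherwise take $i$ and $k$ as in Lemma~\ref{lem:resist}(iii), with old weights $u_i,u_k$ and new weights $v_i,v_k$. Suppose that $s_i=s_k$. By (\ref{eq:first}) and (\ref{eq:second}), each move made is improving at $s$ on its own. On its own it therefore leads to a stochastically stable profile, so it shifts $L_1-L_2$ by at most $2$. Hence the new weights are at most $2$, and $\Delta(s')\le5$.

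Suppose that $s_i\ne s_k$. Then (\ref{eq:first}) gives $v_i\le u_k+1\le W(s)+1$. One of $u_i,v_i$ is at most $1$, so $u_i+v_i\le W(s)+2$. If $k$ moves, (\ref{eq:second}) gives $v_k\le u_i+v_i+1\le W(s)+3$, and so $u_k+v_k\le W(s)+4$. The two shifts have opposite signs, so $\Delta(s')\le W(s)+5$. This proves the claim.\medskip

Take a path to a stochastically stable $s^*$ as in Proposition~\ref{prop:low}, and follow $W$ along its stochastically stable profiles. It starts at no more than $3n+2$ and rises by at most $5$ at a time. It has at most $n$ possible values above $1$. So $W(s^*)\le8n+2$ and $M(s^*)\le10n^2$.\medskip

\emph{Lower bound.} Call a job \emph{plain} if its home weight is $\delta$. A \emph{pair of weight $W$} consists of two plain jobs with different homes, each of weight $W$ away from home. Suppose that the loads are equal and machine $2$ carries a job of weight at least $W$. Then an episode sends an unused pair of weight $W$ away from home. Its job with home $1$ makes an assisted move, its other job makes an improving move, and the loads are equal again. We call this \emph{adding} the pair.

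Consider a profile in which the only away jobs form a pair of weight $W\ge256$. Call them $x_0$, on machine $2$, and $x'$, on machine $1$. Let $J\ge W$ be an integer, put $h=W/J$, and assume $\delta<h/2$. We describe a \emph{round} of episodes between strict equilibria that replaces this pair by a pair of weight $5W/4$. Besides the new pair, the round uses the following new jobs.
\begin{itemize}
\item Jobs $\ell$ and $\ell'$ have home $2$ and home weight $h$. Their weights on machine $1$ are $W/2$ and $W-3h/2+2\delta$.
\item Plain jobs $x_1,\dots,x_J$ have home $1$. The weight of $x_a$ on machine $2$ is $W+ah/4$.
\item Plain jobs $y_0,\dots,y_J$ have home $1$. The weight of $y_a$ on machine $2$ is $W/2-ah/4$ for $a<J$, and that of $y_J$ is $W/4+h/2$.
\end{itemize}
The first episode produces the following excesses.
$$\begin{array}{l|cc}
\text{move} & 1 & 2\\ \hline
\text{start} & W-\delta & W-\delta\\
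y_0\to2,\text{ assisted by }x_0 & W-2\delta & 3W/2-\delta\\
\ell\to1 & 3W/2-2\delta & 3W/2-\delta-h\\
x'\to2 & W/2-2\delta & 3W/2-h\\
\ell'\to1 & 3W/2-3h/2 & 3W/2-2h
\end{array}$$
Now $L_1-L_2=h/2$. This is a strict equilibrium, because every job on machine $1$ has weight at least $h$ on machine $2$.

Next comes one episode for each $a=1,\dots,J$. Job $x_a$ moves to machine $2$. It is assisted by $x_{a-1}$, since it is heavier by only $h/4<h/2$. Then $y_{a-1}$ goes home, after which machine $2$ is still fuller by at least $W/2-h/2$. Then $x_{a-1}$ goes home, and $y_a$ moves to machine $2$. These three moves are improving. For $a<J$ they restore the loads at the start of the episode, and the profile is again a strict equilibrium. For $a=J$ they make the loads equal.

Job $x_J$ has weight $5W/4$, so we can now add the new pair. In a last episode, $\ell$ goes home assisted by $x_J$, and then $y_J$, $x_J$, and $\ell'$ go home. Relative to the common load at the start of this episode, the successive loads are
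$$\Big(-\tfrac W2,\ h\Big),\quad\Big(-\tfrac W2+\delta,\ -\tfrac W4+\tfrac h2\Big),\quad\Big(-\tfrac W2+2\delta,\ -\tfrac{3W}2+\tfrac h2\Big),\quad\Big(-\tfrac{3W}2+\tfrac{3h}2,\ -\tfrac{3W}2+\tfrac{3h}2\Big).$$
So the last three moves are improving. Only the new pair is away, and the round has used $2J+5$ new jobs.

Fix $T\ge1$. Put $W_t=256(5/4)^t$, and for $t<T$ put $J_t=\lceil\sqrt{W_tW_T}\,\rceil$ and $h_t=W_t/J_t$. Since $\sum_{a\ge1}(4/5)^{a/2}<9$, we have
$$\sum_{t<T}h_t<9\qquad\text{and}\qquad\sum_{t<T}J_t\le9W_T+T.$$
The game consists of two anchors, a pair of weight $W_0$, the jobs for rounds $t=0,\dots,T-1$, and $\lceil W_T\rceil$ further pairs of weight $W_T$. It has $O(W_T)$ jobs. For small $\delta$, the jobs other than anchors have total home weight at most $19$. Choose the anchors so that $\beta=275$. Each then has weight at least $256$.

All listed weights away from home are at least $64>3\cdot19$, so the home profile is stochastically stable. Add the first pair, carry out the $T$ rounds, and add the remaining pairs. By Lemma~\ref{lem:pass}(iii) the resulting profile is stochastically stable. Its makespan is at least $W_T^2$, while $\OPT\le275$. Consecutive values of $W_T$ differ by a constant factor, so $P(n,2)=\Omega(n^2)$.
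\end{pf}

\section{Is Some Stochastically Stable Profile Efficient?\label{sec:best}}

In the games above, the efficient home profile is stochastically stable along with the inefficient ones. We now let play climb into a set of profiles that two mistakes cannot leave.

\begin{prop}\label{prop:best}
For all $n\ge1$ and $m\ge3$, we have $n/60\le p(n,m)\le3n+2$.
\end{prop}

\begin{pf}
The upper bound follows from Proposition~\ref{prop:low}. The lower bound is trivial for $n\le60$. For $n>60$, put $K=\lfloor(n-3)/5\rfloor\ge10$ and $\delta=1/(20n)$. Take machines $1,2,3$ and the following jobs.
\begin{center}
\begin{tabular}{lccl}
\toprule
Jobs & Home & Home weight & Other listed weight\\
\midrule
one job $H$ & 2 & $10$ & $K$ on machine 1\\
$3K$ jobs of type $A$ & 1 & $\delta$ & $1$ on machine 2\\
$K$ jobs of type $B$ & 1 & $\delta$ & $1+\delta$ on machine 3\\
$K$ jobs of type $C$ & 3 & $\delta$ & $1+2\delta$ on machine 1\\
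\bottomrule
\end{tabular}
\end{center}
Add anchors to machines $1$ and $3$ so that $\beta=10$. Both have weight above $9$. In a profile without prohibitive weights, each load $L_j$ is within $1/4$ of an integer $\lambda_j$. A move of a job of type $A$, $B$, or $C$ between its two machines changes $\lambda_2$, $\lambda_3$, or $\lambda_1$, respectively, by one and leaves the other two unchanged.

For $a\in\{1,3\}$, let $\mathcal T_a$ be the set of profiles without prohibitive weights in which $H$ is on machine $1$ and
$$\lambda_3-\lambda_1\le a,\qquad\max\{\lambda_1,\lambda_3\}-\lambda_2\le a+1.$$

\noindent\textbf{Claim 1:} Each $\mathcal T_a$ is closed under improving moves, and every equilibrium in $\mathcal T_3$ lies in $\mathcal T_1$.

Going home is not improving for $H$, since $\lambda_2+10>\lambda_1$. Raising $\lambda_2$ or lowering $\lambda_3$ preserves both inequalities. An improving move that raises one of $\lambda_1,\lambda_3$ raises it at most to the other, and so preserves them too. An improving move that lowers $\lambda_1$ starts from $\lambda_3\le\lambda_1$ and ends with $\lambda_3-\lambda_1\le1$. One that lowers $\lambda_2$ starts from $\lambda_1\le\lambda_2$ and ends with $\lambda_1-\lambda_2\le1$ and $\lambda_3-\lambda_2\le a+1$.

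Consider an equilibrium in $\mathcal T_3$. If a job of type $B$ is away, the equilibrium condition gives $\lambda_3\le\lambda_1$. Otherwise $\lambda_3=10\le\lambda_1$. If a job of type $A$ is at home, the equilibrium condition gives $\lambda_1\le\lambda_2+1$. Otherwise $\lambda_2=3K\ge2K+10\ge\lambda_1$. So the equilibrium lies in $\mathcal T_1$.\medskip

\noindent\textbf{Claim 2:} No active arc leaves $\mathcal T_3$.

By Claim 1 it suffices to consider an arc of resistance two from a stochastically stable $s\in\mathcal T_3$. Improving moves lead from $s$ to an equilibrium and, by Lemma~\ref{lem:pass}(ii), back to $s$. So $s\in\mathcal T_1$. Take $i$ and $k$ as in Lemma~\ref{lem:resist}(iii). Even if another job leaves machine $2$, the cost of $H$ there would be at least $\lambda_2+9>c_H(s)+2$. Hence (\ref{eq:first}) shows that $i\ne H$ and that the new weight of $i$ is not prohibitive. That weight is therefore below $2$, and the right side of (\ref{eq:second}) is at most $c_k(s)+2$. So if $k$ moves, it is not $H$ either, and its new weight is not prohibitive. Thus at most two jobs of types $A,B,C$ move between their two machines, and the arc ends in $\mathcal T_3$.\medskip

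\noindent\textbf{Claim 3:} The home profile is not stochastically stable.

Suppose that it is. If $v$ jobs of each type are away and all other jobs are at home, all loads equal $10+v$. For $v<K$, an episode raises $v$ by one: a job of type $C$ moves to machine $1$, assisted by the anchor there, and then a job of type $A$ and a job of type $B$ leave home. So the profile with $v=K$ is stochastically stable.

From there, keep the $K$ jobs of type $A$ away and send jobs of types $B$ and $C$ home alternately. When $v$ jobs of each of these two types are away,
$$L_1=10+v-(K-v)\delta\qquad\text{and}\qquad L_3=10+v.$$
The return of a job of type $B$ is therefore improving if $v<K$, and it is assisted by the anchor if $v=K$. The subsequent return of a job of type $C$ is improving. Eventually $L_1<10$ and $L_2=10+K$. Now $H$ makes an improving move to machine $1$, and nine more jobs of type $A$ make improving moves to machine $2$. We arrive at $(\lambda_1,\lambda_2,\lambda_3)=(K+10,K+9,10)$, a profile in $\mathcal T_3$.

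The moves of the last paragraph form one episode. So an active arc enters $\mathcal T_3$, which contradicts Claim 2 and Lemma~\ref{lem:pass}(i). This proves Claim 3.\medskip

Let $s$ be a stochastically stable equilibrium of least height. It uses no prohibitive weight. If $H$ were at home, Lemma~\ref{lem:home} with $h=1/20$ would make $s$ the home profile. So $H$ is on machine $1$, and $M(s)>K+9$. By the choice of $s$, every stochastically stable profile has makespan above $K+9$. Since $\OPT\le10$ and $(K+9)/10\ge n/60$, the proposition follows.
\end{pf}

Job $H$ is kept from home by many small jobs, and the absence of one or two of them makes no difference to it. Since the bound applies to every stochastically stable profile, it also applies to the expected makespan under the limit distribution.

\section{Discussion\label{sec:discussion}}

\subsection{Other Imitation Rules}

A job might imitate the machine with the lowest \emph{average} cost in its sample. Parts (i) and (ii) of Lemma~\ref{lem:resist} hold for this rule with the same proofs, because in the samples used there a job sees only one cost for each machine. Lemmas~\ref{lem:pass} to~\ref{lem:home} and Proposition~\ref{prop:low} do not use part (iii). So the lower bounds in Propositions~\ref{prop:main} and~\ref{prop:two}, and the upper bound in Proposition~\ref{prop:best}, carry over. The other three bounds use part (iii), and we do not claim them for the average rule.

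Indifference is not what drives the lower bounds on $P(n,m)$ either. In Sections~\ref{sec:many} and~\ref{sec:two}, a move satisfies its defining inequality with equality only when it uses a weight for the first time. Number the listed weights away from home in order of first use, and lower the $a$-th by $2^a\gamma$. For small $\gamma>0$ all these inequalities become strict, strict equilibria remain strict, and Lemma~\ref{lem:home} still applies.

We have not optimized the constants in Proposition~\ref{prop:main}. We also do not estimate the limit probability of the worst profile, which is positive but may be small, and we leave the order of $p(n,2)$ open.

\subsection{Related Literature}

Three strands of literature bear on our results. The first concerns the efficiency of stochastically stable outcomes. The closest paper is Chung et al.\ (2008), to which the question, the conjecture, and the earlier bounds are due. For logit dynamics on identical machines, Asadpour and Saberi (2009) and Mamageishvili and Penna (2015) show that the selected equilibria are within a small constant factor of the optimum. Penna (2015) shows that this factor rises to $m$ when players may revise simultaneously. On identical machines no profile has ratio above $m$, so growth in $n$ cannot occur there.

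The second strand is the theory of stochastic stability, begun by Foster and Young (1990), Kandori, Mailath, and Rob (1993), and Young (1993). The convergence of imitation to conventions and the link between single mistakes and better replies are due to Josephson and Matros (2004). We included proofs of Lemmas~\ref{lem:resist}(i) and~\ref{lem:pass}(ii) for completeness. The idea that stochastic stability spreads along chains of cheapest transitions appears in N\"oldeke and Samuelson (1993) and in the step-by-step arguments of Ellison (2000). Lemma~\ref{lem:pass} is a version of this idea for two mistakes.

The third strand concerns selfish scheduling, starting with Koutsoupias and Papadimitriou (1999). Andelman, Feldman, and Mansour (2009) show that strong equilibria on unrelated machines are within a factor $2m-1$ of the optimum, and Fiat, Kaplan, Levy, and Olonetsky (2007) obtain the tight factor $m$. Lemma~\ref{lem:descent} borrows from these analyses the observation that, in equilibrium, a job's optimal machine has load at most $\OPT$ below that of its current machine. Our results locate the difference between the two solution concepts. A strong equilibrium is a profile at which joint improvements stop. Under imitation, the same pairs of mistakes that produce joint improvements also lead play away from such profiles.

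\begin{thebibliography}{99}

\bibitem{AFM} Andelman, N., M. Feldman, and Y. Mansour (2009). Strong price of anarchy, \emph{Games and Economic Behavior} 65, 289--317.

\bibitem{AS} Asadpour, A. and A. Saberi (2009). On the inefficiency ratio of stable equilibria in congestion games, in: \emph{Internet and Network Economics (WINE 2009)}, Springer.

\bibitem{CLPR} Chung, C., K. Ligett, K. Pruhs, and A. Roth (2008). The price of stochastic anarchy, in: \emph{Algorithmic Game Theory (SAGT 2008)}, Springer.

\bibitem{E} Ellison, G. (2000). Basins of attraction, long-run stochastic stability, and the speed of step-by-step evolution, \emph{Review of Economic Studies} 67, 17--45.

\bibitem{EKM} Even-Dar, E., A. Kesselman, and Y. Mansour (2007). Convergence time to Nash equilibrium in load balancing, \emph{ACM Transactions on Algorithms} 3, Article 32.

\bibitem{FKLO} Fiat, A., H. Kaplan, M. Levy, and S. Olonetsky (2007). Strong price of anarchy for machine load balancing, in: \emph{Automata, Languages and Programming (ICALP 2007)}, Springer.

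\bibitem{FY} Foster, D. and H.P. Young (1990). Stochastic evolutionary game dynamics, \emph{Theoretical Population Biology} 38, 219--232.

\bibitem{FW} Freidlin, M.I. and A.D. Wentzell (1984). \emph{Random Perturbations of Dynamical Systems}, Springer.

\bibitem{JM} Josephson, J. and A. Matros (2004). Stochastic imitation in finite games, \emph{Games and Economic Behavior} 49, 244--259.

\bibitem{KMR} Kandori, M., G.J. Mailath, and R. Rob (1993). Learning, mutation, and long run equilibria in games, \emph{Econometrica} 61, 29--56.

\bibitem{KP} Koutsoupias, E. and C. Papadimitriou (1999). Worst-case equilibria, in: \emph{STACS 1999}, Springer.

\bibitem{MP} Mamageishvili, A. and P. Penna (2015). Tighter bounds on the inefficiency ratio of stable equilibria in load balancing games, arXiv:1512.03484.

\bibitem{NS} N\"oldeke, G. and L. Samuelson (1993). An evolutionary analysis of backward and forward induction, \emph{Games and Economic Behavior} 5, 425--454.

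\bibitem{P} Penna, P. (2015). The price of anarchy and stability in general noisy best-response dynamics, arXiv:1512.04017.

\bibitem{Y} Young, H.P. (1993). The evolution of conventions, \emph{Econometrica} 61, 57--84.

\end{thebibliography}

\end{document}
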